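\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fd}{\mathfrak{d}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\den}{\mathrm{den}}
\renewcommand{\Re}{\mathrm{Re}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bks}{\backslash}
\newcommand{\eps}{\epsilon}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\sig}{\sigma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title[The Jiang--Zhang integral representation]
{A Short Proof of the Jiang--Zhang Integral Representation for Tensor Product $L$-functions of Classical Groups}
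\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11F70, 22E50; Secondary 11F85, 22E55}
\keywords{Bessel periods, Eisenstein series, tensor product $L$-functions, Hecke series, self-dual lattices}

\begin{abstract}
Jiang and Zhang proved that a Bessel period of an Eisenstein series on an orthogonal or unitary group represents the product
$$
L^S(s,\pi\times\tau_1)\cdots L^S(s,\pi\times\tau_r),
$$
where the cuspidal representation $\pi$ need not be generic. We give a short proof. Two lemmas on self-dual lattices separate the
Satake parameters of the general linear group in the unramified integral. Symmetry in these parameters then reduces the calculation to
$\GL_1$, where it is a classical Hecke series. Orthogonal groups, inert places and split places are treated together, and the only
explicit formula quoted is that for spherical Whittaker functions on the general linear group.
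\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the special orthogonal group of a quadratic space over a number field $E=F$, or the unitary group of a Hermitian space over a
quadratic extension $E$ of $F$. Write $m$ for the dimension of the space. Consider an Eisenstein series on $G(\BA)$ induced from
$\tau|\det|^s\otimes\sig$, where $\tau=\tau_1\boxplus\cdots\boxplus\tau_r$ is a generic isobaric representation of $\GL_j(\BA_E)$ and $\sig$ is
an automorphic representation of the group $G_0$ in $m-2j$ variables. Its Bessel coefficient of depth $\ell=j-1$ lives on a group
$H\supset G_0$ in $m-2j+1$ variables, and can be integrated against a form in a cuspidal representation $\pi$ of $H(\BA)$.
The main theorem of Jiang and Zhang (\cite[Theorem 4.12]{JZ14}) says that this integral is eulerian, and that up to a constant the places outside a finite set $S$
contribute
$$
\frac{L^S(s+\frac12,\pi\times\tau)}{L^S(s+1,\tilde\sig\times\tau)\,L^S(2s+1,\tau,\rho_m)}.
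$$
Here $\rho_m$ is a twisted Asai, symmetric square or exterior square representation. For orthogonal groups and $r=1$ the theorem is due to
Ginzburg, Piatetski-Shapiro and Rallis (\cite{GPSR97}). This paper gives a new proof of the whole statement.

The difficult part is the unramified calculation. In \cite{JZ14}, which follows \cite{GPSR97}, the local integral is shown to be rational by Bernstein's theorem.
Its denominator is found from the twisted Jacquet modules of \cite{GRS11}. Its numerator is found from the known corank one case, the
gamma factors of simple reflections and an identity for a sum over the Weyl group. A density principle then removes a genericity assumption.
Soudry (\cite{So17}, \cite{So18}) gave another calculation for split orthogonal groups, by reduction to the Rankin--Selberg integrals of generic
representations. Its extension by Jiang, Soudry and Zhang is summarized in \cite{Z22}. Integrals of this kind can also be approached through the explicit
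formula of Kato, Murase and Sugano for Whittaker--Shintani functions (\cite{KMS03}).

Our proof uses none of these results. Let $\chi_1,\dots,\chi_j$ be the unramified characters inducing $\tau_\nu|\det|^s$. We pass from $G_0$ to $G$
by adding one plane, and one character $\chi_a$, at a time. At each step we multiply by the Hecke series of the standard $L$-factor of the
representation built so far. The integral then collapses to the Bessel subgroup, and the new factor involves only $\pi$ and $\chi_a$.
For the normalized local integral this gives
$$
\CZ(\chi_1,\dots,\chi_j)\prod_{i<a}L_E(1,\chi_a\bar\chi_i)=C_1(\chi_1)\cdots C_j(\chi_j),
$$
where the $C_a$ are power series with constant term $1$. The left side is symmetric, so all the $C_a$ are equal. Finally, $C_1$ is a quotient of two
Hecke series.

The tools for $j=1$ are known. The Hecke series of Proposition \ref{hecke} is the unramified doubling integral of Piatetski-Shapiro and Rallis
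(\cite{GPSR87}), and we include a proof of its evaluation. Its use for $j=1$, through an identity like Lemma \ref{factor}, is the method of Murase and Sugano
(\cite{MS94}). Pollack (\cite{P17}) evaluates several integrals for the standard $L$-function of an orthogonal group in a similar way, including one with a Bessel
model. Ginzburg and Soudry (\cite{GS18}) derive integrals for tensor product $L$-functions from the generalized doubling method, which is not needed here.
What appears to be new is the separation of variables in Proposition \ref{sep}, and the resulting reduction of every $j$ to $j=1$.
The global unfolding has the same two sources of vanishing as in \cite{GPSR97} and \cite{JZ14}, but we arrange it so that no double cosets are listed.

Apart from standard structure theory (Witt's theorem, self-dual lattices, the Iwasawa decomposition, Satake parameters), we quote three results, each stated where it is used:
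(A) convergence of Eisenstein series, (B) local multiplicity one, which serves only to factor the global integral, and (C) the formula of Shintani and Casselman--Shalika for $\GL_j$.

Section 2 defines the global integral and Section 3 unfolds it. Section 4 contains the unramified calculation and ends with the main theorem, Theorem \ref{main}.

\section{Bessel periods and Eisenstein series}

Let $x\mapsto\bar x$ generate the Galois group of $E/F$, and put $\eps=[E:F]-1$. Let $V$ be a non-degenerate quadratic ($\eps=0$) or Hermitian ($\eps=1$) space
of dimension $m$ over $E$, with form $(\ ,\ )$ linear in the first variable. We write $\RU(V)$ for the identity component of the isometry group, and $G=\RU(V)$.
Fix $j=\ell+1\geq1$, at most the Witt index of $V$. If $E=F$ we assume $m-2j\geq2$. This is the standing hypothesis $j<[m/2]$ of \cite[Section 3]{JZ14}.
We do not need $G$ to be quasi-split. For an $F$-group $J$, put $[J]=J(F)\bks J(\BA)$.

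\subsection{The Bessel subgroup}
Let $u_2,\dots,u_j$ be a basis of a totally isotropic subspace, and let $u_1$ be an anisotropic vector orthogonal to it. Complete $u_2,\dots,u_j$ to mutually
orthogonal hyperbolic pairs $(e_a,u_a)$ in $u_1^\perp$. The orthogonal complement of these pairs is isotropic, hence spanned by isotropic vectors. So it contains an isotropic
$e_1$ with $(e_1,u_1)=1$. Thus
$$
V=V_0\perp\langle e_1,u_1\rangle\perp\cdots\perp\langle e_j,u_j\rangle,\qquad (e_a,e_a)=0,\quad (e_a,u_a)=1.
$$
Let $V_a$ be the sum of $V_0$ and the first $a$ planes. Put $m_a=\dim V_a$, $G_a=\RU(V_a)$, and
$$
X=\langle e_1,\dots,e_j\rangle,\qquad Y_a=\langle u_a,\dots,u_j\rangle,\qquad Y_{j+1}=0.
$$
Let $W=V_1\cap u_1^\perp\cong Y_1^\perp/Y_2$ and $H=\RU(W)$. Then $G_0\subset H\subset G_1\subset\cdots\subset G_j=G$.

For $a\geq2$ let $U_a$ be the unipotent radical of the stabilizer of $Eu_a$ in $G_a$. Its elements $n(y,z)$, where $y\in V_{a-1}$, $z\in E$ and $z+\bar z=-(y,y)$, act by
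\begin{equation}\label{nyz}
u_a\mapsto u_a,\qquad x\mapsto x-(x,y)u_a\quad(x\in V_{a-1}),\qquad e_a\mapsto e_a+y+zu_a.
\end{equation}
We abbreviate $n(y)=n(y,-\frac12(y,y))$. Put $N_a=U_2\cdots U_a$ (so $N_1=1$), $R_a=H\ltimes N_a$ and $N=N_j$. Note that $R_a$ fixes $u_a$. The Bessel subgroup is
$$
R=R_j=\{r\in G\mid ru_a\in u_a+Y_{a+1}\text{ for all }a\}.
$$
It is unimodular, as is each $R_a$. Let $r\mapsto r_H$ be the projection to $H$. A nontrivial character $\psi$ of $E\bks\BA_E$ defines a character of $R(\BA)$,
$$
\psi_R(r)=\psi\Big(\sum_{a=2}^j(ru_{a-1},e_a)\Big).
$$
It is trivial on $H$, and on $U_a$ it is $n(y,z)\mapsto\psi(-(u_{a-1},y))$.

\subsection{The global zeta integral}
Let $P$ be the stabilizer of $X$. Its Levi subgroup $\GL(X)\times G_0$ is the one that also preserves $\langle u_1-\frac12(u_1,u_1)e_1,u_2,\dots,u_j\rangle$.
We identify $\GL(X)$ with $\GL_j$ over $E$ by the basis $e_1,\dots,e_j$. Let $Z$ be its upper triangular unipotent subgroup.
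An element of $R\cap P$ preserves $X$, $Y_1$ and $V_0=(X+Y_1)^\perp$, and its actions on $X$ and $Y_1$ are dual to each other. Hence
$$
R\cap P=Z\times G_0,
$$
and $\psi_R$ restricts to a generic character of $Z$.

Let $\tau=\tau_1\boxplus\cdots\boxplus\tau_r$ be an irreducible generic automorphic representation of $\GL_j(\BA_E)$, with the $\tau_i$ unitary cuspidal and not necessarily distinct.
Let $\sig$ be an irreducible automorphic representation of $G_0(\BA)$, not necessarily cuspidal. Let $\pi$ be an irreducible cuspidal automorphic representation of $H(\BA)$.
Take a holomorphic section $\phi_s$ of the normalized induced representation $\Ind_{P(\BA)}^{G(\BA)}(\tau|\det|_E^s\otimes\sig)$, viewed as a scalar function on $G(\BA)$, and take $\varphi\in\pi$. Put
$$
E(g,\phi_s)=\sum_{\gamma\in P(F)\bks G(F)}\phi_s(\gamma g),\qquad \Theta(r)=\varphi(r_H)\psi_R^{-1}(r),
$$
and define
\begin{equation}\label{gzi}
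\CZ(s,\phi,\varphi)=\int_{[R]}E(r,\phi_s)\Theta(r)\ud r.
\end{equation}
This is the integral of \cite{JZ14} for $j=\ell+1$. Our $u_j,\dots,u_2$ are the first $\ell$ basis vectors of that paper, and $u_1$ is the anisotropic vector defining its Bessel character.
Our $N,H,G_0$ are its $N_\ell,H_{n-\ell},G_{n-j}$. We have only replaced the standard parabolic subgroup by a $G(F)$-conjugate, which does not change the Eisenstein series.

\section{The eulerian property}

We use the following two results.

\begin{itemize}
\item[(A)] For $\Re(s)$ large, $\sum_\gamma|\phi_s(\gamma g)|$ converges and has moderate growth in $g$. Cusp forms on $H(\BA)$ decrease rapidly
(\cite[II.1.5 and I.2.18]{MW95}).
\item[(B)] At each place $\nu$, the space $\Hom_{G_0(F_\nu)}(\pi_\nu\otimes\sig_\nu,\BC)$ has dimension at most one (\cite{AGRS10}, \cite{W12}, \cite{SZ12}). So does the space of
Whittaker functionals on $\tau_\nu$ (\cite{S74}). At archimedean places one takes continuous forms on Casselman--Wallach representations.
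\end{itemize}
By (A), all the global sums and integrals below converge absolutely for $\Re(s)$ large.

\subsection{Unfolding}
The map $\gamma\mapsto\gamma^{-1}X$ identifies $P(F)\bks G(F)$ with the set of totally isotropic subspaces $X'$ of dimension $j$. Write $P'$ for the stabilizer of $X'$ and $U'$ for its unipotent radical.

\begin{lem}\label{negl}
If $X'\cap Y_1^\perp\neq0$, then $R\cap P'$ has a normal $F$-subgroup $J\subset U'$ such that $\int_{[J]}\Theta(xr)\ud x=0$ for all $r\in R(\BA)$.
\end{lem}

\begin{proof}
If $\psi_R$ is nontrivial on $(N\cap U')(\BA)$, take $J=N\cap U'$. Assume from now on that it is trivial there.

For orthogonal vectors $x,y$, one of which is isotropic, let $T(x,y)\in G$ be the exponential of the nilpotent map $v\mapsto(v,x)y-(v,y)x$. Then $T(y,x)=T(x,y)^{-1}$.
If $D$ is totally isotropic, the $T(x,y)$ with $x\in D$ and $y\in D^\perp$ generate the unipotent radical of the stabilizer of $D$.

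Let $C$ be either $X'$ or $X'^\perp$, and suppose that $C$ contains a vector $x\in Y_a\setminus Y_{a+1}$ with $a\geq2$. For $y\in(C+Y_a)^\perp\otimes_E\BA_E$, the element $T(x,y)$ lies in
$(N\cap U')(\BA)$, and
$$
\psi_R(T(x,y))=\psi\big(-(u_{a-1},y)(x,e_a)\big).
$$
Since $(x,e_a)\neq0$, we get $u_{a-1}\in C+Y_a$. So $C$ meets $Y_{a-1}\setminus Y_a$. By descending induction,
\begin{equation}\label{descend}
C\cap Y_2\neq0\quad\Longrightarrow\quad u_1\in C+Y_2.
\end{equation}

All vectors in $u_1+Y_2$ are anisotropic, so \eqref{descend} gives $X'\cap Y_2=0$. Put $D=X'\cap Y_2^\perp$, so that $D^\perp=X'^\perp+Y_2$. We claim that $D\subset Y_1^\perp$.
If $X'^\perp\cap Y_2\neq0$, this is \eqref{descend} for $C=X'^\perp$. Otherwise $D$ is a line, and so equals its nonzero subspace $X'\cap Y_1^\perp$.

Thus $D=X'\cap Y_1^\perp$, and its image $D_W$ in $W=Y_1^\perp/Y_2$ is nonzero and totally isotropic. Put $D'=X'^\perp\cap Y_1^\perp$. Since $D^\perp\cap Y_1^\perp=D'+Y_2$, the image of $D'$ in $W$ is $D_W^\perp$.
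Let $J$ be the subgroup of $U'$ fixing $Y_1$ pointwise. It is normal in $R\cap P'$, and $\psi_R$ is trivial on it. It acts trivially on $D$ and on $D'/D$, and it contains $T(x,y)$ for $x\in D$, $y\in D'$.
Its image in $H$ is therefore the unipotent radical of the stabilizer of $D_W$. This stabilizer is a proper parabolic subgroup, as $\dim W\geq3$ when $E=F$.
The integral vanishes because $\varphi$ is cuspidal.
\end{proof}

Define the period of $\pi$ and $\sig$, and a function $\CW_s:G(\BA)\to\sig$, by
$$
\CP(\varphi,\varphi')=\int_{[G_0]}\varphi(g_0)\varphi'(g_0)\ud g_0,\qquad
\CW_s(g)(g_0)=\int_{[Z]}\phi_s(zg_0g)\psi_R^{-1}(z)\ud z.
$$

\begin{prop}\label{unfold}
For $\Re(s)$ large,
$$
\CZ(s,\phi,\varphi)=\int_{(ZG_0)(\BA)\bks R(\BA)}\CP\big(\pi(r_H)\varphi,\CW_s(r)\big)\psi_R^{-1}(r)\ud r.
$$
\end{prop}

\begin{proof}
The $R(F)$-orbit of $X'=\gamma^{-1}X$ contributes
$$
\int_{(R\cap P')(F)\bks R(\BA)}\phi_s(\gamma r)\Theta(r)\ud r
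$$
to \eqref{gzi}. The function $\phi_s(\gamma\,\cdot)$ is left $U'(\BA)$-invariant. By Lemma \ref{negl}, the contribution is zero unless $X'\cap Y_1^\perp=0$.
In that case $X'$ has a basis $(e'_a)$ with
\begin{equation}\label{frame}
(e'_a,e'_i)=0,\qquad (e'_a,u_i)=\delta_{a,i}\qquad(1\leq a,i\leq j).
\end{equation}
By Witt's theorem, $e_a\mapsto e'_a$, $u_a\mapsto u_a$ extends to an isometry of $V$. If $E=F$, we make its determinant $1$ by a reflection in $V_0$. It then lies in $R(F)$.
So only the orbit of $X$ remains, and we integrate first over $[Z]\times[G_0]$.
\end{proof}

\subsection{The eulerian product}\label{sec:euler}
Assume that $\CP\neq0$ on $\pi\otimes\sig$ and that $\varphi$ and $\phi_s$ are pure tensors. Fix a lattice $\Lam_0$ in $V_0$. Let $\Lam_a\subset V_a$ be generated by $\Lam_0$ and the $e_i,u_i$ with $i\leq a$, and let $K_\nu$ be
the stabilizer in $G(F_\nu)$ of the completion of $\Lam=\Lam_j$.

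Let $S$ be a finite set of places outside which all data are unramified. This means the following for $\nu\notin S$.
The place $\nu$ is finite and unramified in $E$. The numbers $2$ and $(u_1,u_1)$ are units, $\Lam_0$ is self-dual, and the conductor of $\psi_\nu$ is the ring of integers. The vector $\varphi_\nu$ is fixed by $H(F_\nu)\cap K_\nu$.
The section $\phi_{s,\nu}$ is $K_\nu$-fixed, and its value at $1$ is the product of fixed spherical vectors $w'_\nu\in\tau_\nu$ and $w_\nu\in\sig_\nu$.
For $\nu\notin S$, the Haar measure of each subgroup gives mass one to its intersection with $K_\nu$.

By (B), $\CP=c_0\prod_\nu b_\nu$, where $c_0\neq0$ and the $b_\nu$ are invariant bilinear forms with $b_\nu(\varphi_\nu,w_\nu)=1$ for almost all $\nu$.
The Whittaker functional of $\tau$ factors in the same way, and we let its factor at $\nu\notin S$ take the value $1$ on $w'_\nu$. Then $\CW_s=\otimes_\nu\CW_{s,\nu}$. Define
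\begin{equation}\label{lzi}
\CZ_\nu(s,\phi,\varphi)=\int_{(ZG_0)(F_\nu)\bks R(F_\nu)}b_\nu\big(\pi_\nu(r_H)\varphi_\nu,\CW_{s,\nu}(r)\big)\psi_R^{-1}(r)\ud r.
\end{equation}

\begin{thm}\label{euler}
For $\Re(s)$ large, the integrals \eqref{lzi} converge absolutely, and $\CZ(s,\phi,\varphi)=c_0\prod_\nu\CZ_\nu(s,\phi,\varphi)$.
\end{thm}

\begin{proof}
The integrand in Proposition \ref{unfold} is absolutely integrable and is $c_0$ times the product of the local integrands. Almost all of these equal $1$ on the image of $R(F_\nu)\cap K_\nu$, which has mass one.
If none vanishes identically, Tonelli's theorem and dominated convergence give both assertions. Otherwise both sides are zero, and the convergence follows by changing the data at the finitely many places where the integrand vanishes.
\end{proof}

\section{The unramified calculation}

Fix $\nu\notin S$ and drop it from the notation. Now $F$ is a local field, and $E$ is $F$, its unramified quadratic extension, or $F\times F$. Groups are identified with their $F$-points.
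Let $\CO$ be the maximal order of $E$, and let $|t|$ be the module of multiplication by $t$ on $E$. Ideals are always generated by elements of $E^\times$.
Write $v\in\pi$ and $w\in\sig$ for the spherical vectors, and let $b$ be any $G_0$-invariant bilinear form on $\pi\times\sig$.

\subsection{Local $L$-functions}
An unramified character $\chi$ of $E^\times$ is a function on fractional ideals. It is determined by its values on the one or two maximal ideals of $\CO$. We often treat these values as indeterminates, and speak of
polynomials and power series in $\chi$. Put $\bar\chi(t)=\chi(\bar t)$ and $L_E(s,\chi)=\sum_{\Fa\subset\CO}\chi(\Fa)|\Fa|^s$. Define $L_F$ likewise, using the restriction to $F^\times$.

We call a representation spherical if it is admissible and its fixed space under the stabilizer of the given self-dual lattice is a line. The symbol $\rtimes$ denotes normalized induction from the stabilizer of an isotropic line.
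The standard $L$-factor of a spherical representation $\Pi$ depends only on its Hecke eigenvalues, and satisfies
\begin{equation}\label{Lrec}
L(s,(\mu\rtimes\Pi)\times\chi)=L_E(s,\chi\mu)L_E(s,\chi\bar\mu^{-1})L(s,\Pi\times\chi).
\end{equation}
It equals $1$ for the zero space and for a quadratic line. It equals $L_F(2s,\chi^2)$ for an anisotropic quadratic plane, and $L_E(s,\chi)$ for a Hermitian line over a field.
If $E=F\times F$, the first projection identifies the unitary group with a general linear group, and $L(s,\Pi\times\chi)=L(s,\Pi\otimes\chi')L(s,\tilde\Pi\otimes\chi'')$ for $\chi=(\chi',\chi'')$.

In the Hermitian case let $\rho_k=\mathrm{Asai}\otimes\eta^k$, where $\eta$ is the character attached to $E/F$. In the quadratic case let $\rho_k=\Sym^2$ for $k$ odd and $\rho_k=\wedge^2$ for $k$ even.
Then $L(s,\chi,\rho_k)$ is $L_F(s,\chi\eta^k)$, $L_F(s,\chi^2)$ or $1$ respectively. If $\tau$ is attached to the characters $\chi_1,\dots,\chi_j$, then $L(s,\Pi\times\tau)=\prod_aL(s,\Pi\times\chi_a)$ and
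\begin{equation}\label{Lrho}
L(s,\tau,\rho_k)=\prod_aL(s,\chi_a,\rho_k)\prod_{i<a}L_E(s,\chi_a\bar\chi_i).
\end{equation}
Finally, put $d_k(\xi)=\prod_{i=0}^{k-1}L(1-i-\eps,\xi,\rho_i)$. Directly from the definition,
\begin{equation}\label{drec}
d_{k+2}(\xi)=d_2(\xi)\,d_k(\xi|\cdot|^{-1}),\qquad \frac{d_{k+1}}{d_k}\big(\chi|\cdot|^{\frac{k+\eps}{2}}\big)=L(1,\chi,\rho_k).
\end{equation}

\subsection{A Hecke series}
For lattices $M'\subset M$, let $[M:M']$ be the ideal generated by the determinant of a linear map taking $M$ onto $M'$. It depends only on $M/M'$ and is multiplicative in exact sequences.
On the group of any space with a self-dual lattice $\Lam$, with stabilizer $K$, define
$$
\Fd(g)=[\Lam:\Lam\cap g\Lam],\qquad \Phi_\xi(g)=\xi(\Fd(g)).
$$
The function $\Fd$ is bi-$K$-invariant and equals $\CO$ exactly on $K$. Its fibers are compact, since $\Fd(g)g^{-1}\Lam\subset\Lam$. The function $\Fd$ of $G$ restricts to those of $G_a$ and $H$.
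If $\Pi$ is spherical, the operator $\int\Phi_\xi(g)\Pi(g)\ud g$ acts on the spherical line by a formal power series in $\xi$. We denote this series by $D(\xi,\Pi)$.

\begin{prop}\label{hecke}
For a space of rank $k$,
$$
D(\xi,\Pi)=\frac{L(1-\frac{k+\eps}{2},\Pi\times\xi)}{d_k(\xi)}.
$$
\end{prop}

\begin{proof}
If $\Lam$ does not split off a hyperbolic plane, then $k\leq1$ or the space is an anisotropic quadratic plane. Both sides are then $1$, except when $k=1$ and $E=F\times F$.
In that case let $x',x''$ and $p$ be the values of $\xi',\xi''$ and $\Pi$ at a uniformizer. The assertion is
$$
1+\sum_{i\geq1}(x'p)^i+\sum_{i\geq1}(x''/p)^i=\frac{1-x'x''}{(1-x'p)(1-x''/p)}.
$$

We pass from rank $k$ to rank $k+2$. Write $\Lam=\CO u\oplus\Lam'\oplus\CO e$ with $(e,u)$ a hyperbolic pair, and let $G'$ be the group of the space spanned by $\Lam'$. Let $U$ be the group of the $n(y,z)$ as in \eqref{nyz}.
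Let $\hat t$ multiply $u$ by $t$ and $e$ by $\bar t^{-1}$. Its modulus on $U$ is $|t|^{2c}$, where $c=\frac{k+\eps}{2}$. We may assume $\Pi=\mu\rtimes\Pi'$.
By the Iwasawa decomposition, $D(\xi,\Pi)$ is the eigenvalue on the spherical line of $\Pi'$ of
\begin{equation}\label{satake}
\sum_{t\in E^\times/\CO^\times}\mu(t)|t|^{-c}\int_{G'}I(t,g)\Pi'(g)\ud g,\qquad I(t,g)=\int_U\Phi_\xi(n\hat tg)\ud n.
\end{equation}

Put $M=g\Lam'$ and $A=\Lam'\cap M$. The dual lattice of $A$ is $\Lam'+M$. The lattice $n(y,z)\hat tg\Lam$ consists of the vectors
$$
\big(\lam'+\lam z-(x,y)\big)u+(x+\lam y)+\lam e,\qquad \lam'\in t\CO,\quad x\in M,\quad\lam\in\bar t^{-1}\CO.
$$
Write $t=\alpha/\bar\beta$ with $\alpha,\bar\beta\in\CO$ coprime, and put $y'=\beta y$, $z'=\beta\bar\beta z$. For the filtration $Eu\subset u^\perp$, the intersection of this lattice with $\Lam$ has the three graded pieces
\begin{gather*}
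\alpha\CO,\qquad\qquad\{x\in A\mid(x,y')\in\CO\},\\
\beta\cdot\{\lam\in\CO\mid x+\lam y'\in\Lam'\text{ and }\lam z'-(x,y')\in\CO\text{ for some }x\in M\}.
\end{gather*}
A change of variables gives $I(t,g)=\xi(\alpha\beta)|\beta|^{-2c}I(1,g)$.

Now take $\alpha=\beta=1$. Let $\lam_0$ generate $\{\lam\in\CO\mid\lam y\in\Lam'+M\}$. Then $\CO+(A,y)=\bar\lam_0^{-1}\CO$, so the second piece has index $\bar\lam_0\CO$ in $A$.
Choose $x_0\in M$ with $x_0+\lam_0y\in\Lam'$, and put $\zeta=\lam_0\bar\lam_0z-(x_0,\lam_0y)$. In the third piece, the first condition says that $\lam=\lam_1\lam_0$ with $\lam_1\in\CO$ and $x\in\lam_1x_0+A$.
The second can then be met exactly when $\lam_1\zeta\in\CO$. Writing $\den(\zeta)=\{\lam\in\CO\mid\lam\zeta\text{ is integral}\}$, we obtain
$$
\Fd(n(y,z)g)=\Fd(g)\,\lam_0\bar\lam_0\,\den(\zeta).
$$
Moreover $\zeta+\bar\zeta=(x_0,x_0)-(x_0+\lam_0y,x_0+\lam_0y)$ is integral.

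To integrate we use the formula
\begin{equation}\label{den}
\int_{E^k}\theta(\den(y))\ud y=\frac{L_E(-k,\theta)}{L_E(0,\theta)}
\end{equation}
and its analogue over $F$. It holds because $L_E(0,\theta)\theta(\den(y))$ is the sum of $\theta(\Fa)$ over the ideals $\Fa\subset\CO$ with $y\in\Fa^{-1}\CO^k$.
If $\eps=0$, then $z$ is determined by $y$, and $\zeta$ is integral. If $\eps=1$, then $\den(\zeta)$ depends only on the trace zero part of $\zeta$, and the integral of $\xi(\den(\zeta))$ over $z$ is $|\lam_0|^{-1}L_F(-1,\xi)/L_F(0,\xi)$.
Next we integrate over $y$ by \eqref{den}, using a basis of $\Lam'+M$. This lattice has volume $|\Fd(g)|^{-1}$. Therefore
$$
I(1,g)=\Phi_{\xi|\cdot|^{-1}}(g)\frac{L_E(-2c,\xi\bar\xi)}{L_E(-\eps,\xi\bar\xi)}\Big(\frac{L_F(-1,\xi)}{L_F(0,\xi)}\Big)^{\eps}
=\Phi_{\xi|\cdot|^{-1}}(g)\frac{L_E(-2c,\xi\bar\xi)}{d_2(\xi)}.
$$
For $\eps=1$, the last step uses $L_E(s,\xi\bar\xi)=L_F(s,\xi)L_F(s,\xi\eta)$.

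The sum over $t$ in \eqref{satake} is now a sum over coprime pairs of ideals $\alpha\CO,\bar\beta\CO$:
$$
\sum\xi(\alpha\beta)\mu(\alpha/\bar\beta)|\alpha\beta|^{-c}=\frac{L_E(-c,\xi\mu)L_E(-c,\xi\bar\mu^{-1})}{L_E(-2c,\xi\bar\xi)}.
$$
Hence $D(\xi,\Pi)=L_E(-c,\xi\mu)L_E(-c,\xi\bar\mu^{-1})D(\xi|\cdot|^{-1},\Pi')/d_2(\xi)$. The induction is completed by \eqref{Lrec} and \eqref{drec}.
\end{proof}

\subsection{Two lemmas on lattices}
We return to the groups $G_a$, $1\leq a\leq j$. The stabilizer of $Ee_a$ in $G_a$ acts on $e_a$ by a scalar, and on $(V_a\cap e_a^\perp)/Ee_a=V_{a-1}$ by an element of $G_{a-1}$.
For $g\in G_a$, choose an element of this stabilizer in $gK$, and call its two components $t(g)\in E^\times$ and $g^\flat\in G_{a-1}$. In terms of lattices,
\begin{equation}\label{iwa}
g\Lam_a\cap Ee_a=t(g)\CO e_a,\qquad g\Lam_a\cap e_a^\perp\ \text{ projects onto }\ g^\flat\Lam_{a-1}.
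\end{equation}

\begin{lem}\label{factor}
If $r\in G_a$ fixes $u_a$, then $\Fd(g^{-1}r)=t(r)\,\Fd(g^{-1}r^\flat)$ for all $g\in G_{a-1}$.
\end{lem}

\begin{proof}
The element $g^{-1}r$ also fixes $u_a$, and its components are $t(r)$ and $g^{-1}r^\flat$. So we may take $g=1$. Put $M=r\Lam_a$ and $M'=\CO e_a\oplus\Lam_{a-1}$.
Since $\Lam_a=M'\oplus\CO u_a$ and $u_a\in M$, we have $\Fd(r)=[M':M'\cap M]$. Since $(M,u_a)\subset\CO$, we have $M\cap e_a^\perp\subset\CO e_a\oplus V_{a-1}$.
By \eqref{iwa}, the lattice $M'\cap M$ therefore meets $Ee_a$ in $t(r)\CO e_a$ and projects onto $\Lam_{a-1}\cap r^\flat\Lam_{a-1}$.
\end{proof}

The second lemma is a variant of the usual support argument for spherical Whittaker functions.

\begin{lem}\label{support}
Let $g\in G_a$. If $u_a\in g\Lam_a$ and $\psi_R$ is trivial on $N_a\cap gKg^{-1}$, then $g\in R_aK$.
\end{lem}

\begin{proof}
For $a=1$, the lattice $g\Lam_1$ is the orthogonal sum of $\CO u_1$ and a self-dual lattice in $W$, because $(u_1,u_1)$ is a unit. The group $H$ is transitive on the self-dual lattices in $W$: they are all isometric, and in the quadratic case
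each is preserved by a reflection.

Let $a\geq2$. The hypotheses are invariant under left multiplication by $U_a$. By the Iwasawa decomposition we may assume
$$
g\Lam_a=t\CO u_a\oplus g'\Lam_{a-1}\oplus\bar t^{-1}\CO e_a,\qquad g'\in G_{a-1}.
$$
The first hypothesis says $t^{-1}\in\CO$. This lattice is preserved by $n(y)$ for $y\in\bar tg'\Lam_{a-1}$. So $\psi$ is trivial on $(tu_{a-1},g'\Lam_{a-1})$, that is,
$tu_{a-1}\in g'\Lam_{a-1}$. In particular $u_{a-1}\in g'\Lam_{a-1}$, and $g'$ satisfies both hypotheses. By induction, $g'\Lam_{a-1}=r\Lam_{a-1}$ with $r\in R_{a-1}$.
As $r$ fixes $u_{a-1}$, we get $tu_{a-1}\in\Lam_{a-1}$. Hence $t$ is a unit and $g\Lam_a=r\Lam_a$.
\end{proof}

\subsection{Separation of variables}
Let $\chi_1,\dots,\chi_j$ be unramified characters with independent indeterminate values, and put $\xi_a=\chi_a|\cdot|^{(m_{a-1}+\eps)/2}$. Define $f(g)=\sig(g)w$ on $G_0$, and extend $f$ successively to $G_1,\dots,G_j$ by
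$$
f(g)=\xi_a(t(g))f(g^\flat)\qquad(g\in G_a).
$$
The restriction of $f$ to $G_a$ is the spherical vector of $\Sigma_a=\chi_a\rtimes\cdots\rtimes\chi_1\rtimes\sig$. Each value of $f$ is a vector of $\sig$ times a monomial in the $\chi_a^{\pm1}$.
Put $D_a=D(\xi_a,\tilde\Sigma_{a-1})$. This is a power series in $\chi_a$ whose coefficients are Laurent polynomials in $\chi_1,\dots,\chi_{a-1}$. By Proposition \ref{hecke} and \eqref{Lrec},
\begin{equation}\label{Da}
D_a=\frac{L(1,\tilde\sig\times\chi_a)}{d_{m_{a-1}}(\xi_a)}\prod_{i<a}L_E(1,\chi_a\chi_i^{-1})L_E(1,\chi_a\bar\chi_i).
\end{equation}

Let $\omega$ be a function on $G_{a-1}/(G_{a-1}\cap K)$ which is a Hecke eigenfunction with the eigenvalues of $\Sigma_{a-1}$. Then $\int\Phi_{\xi_a}(g^{-1})\omega(g'g)\ud g=D_a\omega(g')$.
Take $g'=r^\flat$ and apply Lemma \ref{factor}. For every $r\in G_a$ fixing $u_a$, we find
\begin{equation}\label{kernel}
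D_a\,\xi_a(t(r))\,\omega(r^\flat)=\int_{G_{a-1}}\Phi_{\xi_a}(g^{-1}r)\,\omega(g)\ud g.
\end{equation}

For $v'\in\pi$ and $g\in G_a$, $a\geq1$, define
\begin{equation}\label{Ba}
B_a(v',g)=\int_{G_0\bks R_a}b\big(\pi(r_H)v',f(rg)\big)\psi_R^{-1}(r)\ud r,
\end{equation}
integrating the coefficient of each monomial separately. We claim that each monomial occurs in the integrand only on a compact set, and that $B_a(v',g)$ lies in $\BC((\chi_1))\cdots((\chi_a))$.
Here $((\chi))$ means formal power series in $\chi$ with the variables inverted.

Indeed, Lemma \ref{factor} gives $t(r)\CO=\Fd((r^\flat)^{-1}r)$ when $r$ fixes $u_a$. So the ideal $t(r)\CO$ is integral, and takes each value on a compact set, as $r$ runs over $G_0\bks H$ (for $a=1$) or over $U_a\cong G_{a-1}\bks G_{a-1}U_a$ (for $a\geq2$).
For fixed $g$, the ratio $t(rg)/t(r)$ takes finitely many values modulo units, by \eqref{iwa}. This proves the claim for $a=1$. For $a\geq2$ it follows by induction, since $R_a=R_{a-1}U_a$ and
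$$
f(r'ng)=\xi_a(t(ng))f(r'(ng)^\flat)\qquad(r'\in R_{a-1},\ n\in U_a).
$$
Every coefficient in what follows is thus a finite sum.

The function $B_a(v',\cdot)$ inherits from $f$ its right invariance and its Hecke eigenvalues. It also satisfies
\begin{equation}\label{equiv}
B_a(v',rg)=\psi_R(r)B_a(\pi(r_H)^{-1}v',g)\qquad(r\in R_a).
\end{equation}

Define $A_a\in\BC[[\chi_a]]$ by
\begin{equation}\label{Aa}
\int_{R_a}\Phi_{\xi_a}(r)\psi_R^{-1}(r)\pi(r_H)v\ud r=A_a\,v.
\end{equation}
This makes sense because each coefficient on the left is fixed by $H\cap K$. The series $A_a$ involves no $\chi_i$ with $i\neq a$, and its constant term is $1$. Also $A_1=D(\xi_1,\pi)$.

\begin{prop}\label{sep}
We have $D_1\cdots D_j\,B_j(v,1)=A_1\cdots A_j\,b(v,w)$.
\end{prop}

\begin{proof}
Apply \eqref{kernel} with $a=1$ and $\omega(g)=\sig(g)w$. By the invariance of $b$,
\begin{align*}
D_1B_1(v,1)&=\int_{G_0\bks H}\int_{G_0}\Phi_{\xi_1}(g^{-1}h)\,b(\pi(g^{-1}h)v,w)\ud g\ud h\\
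&=\int_H\Phi_{\xi_1}(h)\,b(\pi(h)v,w)\ud h=A_1b(v,w).
\end{align*}
Now let $a\geq2$ and $\omega=B_{a-1}(v,\cdot)$. Then $B_a(v,1)=\int_{U_a}\xi_a(t(n))\omega(n^\flat)\psi_R^{-1}(n)\ud n$, so \eqref{kernel} gives
$$
D_aB_a(v,1)=\int_{G_{a-1}}\kappa(g)\omega(g)\ud g,\qquad\kappa(g)=\int_{U_a}\Phi_{\xi_a}(g^{-1}n)\psi_R^{-1}(n)\ud n.
$$
The integrals may be interchanged because $\Fd$ has compact fibers on $G_{a-1}U_a$. Both $\kappa$ and $\omega$ are right invariant under $G_{a-1}\cap K$.

Suppose that $\kappa(g)\neq0$ and $\omega(g)\neq0$. For $y\in g\Lam_{a-1}$ we have $g^{-1}n(y)g\in K$, and the substitution $n\mapsto n(y)n$ gives $\kappa(g)=\psi((u_{a-1},y))\kappa(g)$. Hence $u_{a-1}\in g\Lam_{a-1}$.
By \eqref{equiv}, $\psi_R$ is trivial on $N_{a-1}\cap gKg^{-1}$. Lemma \ref{support} now shows that $g\in R_{a-1}K$.

We may therefore integrate over $R_{a-1}$ instead of $G_{a-1}$. By \eqref{equiv} and \eqref{Aa},
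\begin{align*}
D_aB_a(v,1)&=\int_{R_{a-1}}\int_{U_a}\Phi_{\xi_a}(r^{-1}n)\psi_R^{-1}(r^{-1}n)B_{a-1}(\pi(r_H)^{-1}v,1)\ud n\ud r\\
&=A_aB_{a-1}(v,1).\qedhere
\end{align*}
\end{proof}

\subsection{The local zeta integral}
Let $f'$ be the spherical vector, with $f'(1)=1$, in the representation of $\GL_j(E)$ obtained by normalized induction of $\chi_1\otimes\cdots\otimes\chi_j$ from the lower triangular Borel subgroup. Let $W_\chi$ be the spherical
Whittaker function for $(Z,\psi_R)$ with the same Hecke eigenvalues and $W_\chi(1)=1$. We need the following part of the results of \cite{Sh76} and \cite[Theorem 5.4]{CS80}. If $E=F\times F$, they are applied to each factor.

\begin{itemize}
\item[(C)] If $x\in\GL_j(E)$ has integral entries, then $W_\chi(x)$ is a symmetric polynomial in $\chi_1,\dots,\chi_j$, homogeneous of degree equal to the length of $\CO/(\det x)$. For every $x$, in the domain of absolute convergence,
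$$
\int_Zf'(zx)\psi_R^{-1}(z)\ud z=\Delta\cdot W_\chi(x),\qquad\Delta=\prod_{i<a}L_E(1,\chi_a\chi_i^{-1})^{-1},
$$
and the right side is a Laurent polynomial.
\end{itemize}
By the uniqueness of Laurent expansions, the last identity also holds monomial by monomial.

Let $g\in uxg_0K$, with $u$ in the unipotent radical of $P$, $x\in\GL(X)$ and $g_0\in G_0$. Put $\CW_\chi(g)=\delta_P^{1/2}(x)W_\chi(x)\sig(g_0)w$, and consider
$$
\CZ(\chi)=\int_{ZG_0\bks R}b\big(\pi(r_H)v,\CW_\chi(r)\big)\psi_R^{-1}(r)\ud r.
$$
When the $\chi_a$ are specialized to the characters of $\tau|\det|^s$, this is the integral \eqref{lzi}.

\begin{lem}\label{sym}
In each degree, the integrand of $\CZ(\chi)$ has compact support. The integral is a symmetric power series in $\chi_1,\dots,\chi_j$, and $B_j(v,1)=\Delta\cdot\CZ(\chi)$.
\end{lem}

\begin{proof}
Multiplying by an element of $Z$, we can represent each coset by an $r$ that fixes $u_1,\dots,u_j$. By Witt's theorem, as in Proposition \ref{unfold}, the map $r\mapsto(r^{-1}e_a)_a$ then identifies $ZG_0\bks R$ with the closed subset of $V^j$ defined by \eqref{frame}.

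Let $r\in uxg_0K$ be such a representative. Then $r\Lam\cap X=x(\Lam\cap X)$. The self-dual lattice $r\Lam$ contains $u_1,\dots,u_j$, so the entries $(xe_a,u_i)$ of $x$ are integral. By (C), the integrand at $r$ is a symmetric homogeneous polynomial whose degree is the length of $\CO/(\det x)$.
Also $(\det x)e_a\in r\Lam$, so in a given degree the vectors $r^{-1}e_a$ are bounded. This proves the compactness and the symmetry.

Induction in stages gives $f(uxg_0)=\delta_P^{1/2}(x)f'(x)\sig(g_0)w$. Hence $\int_Zf(zr)\psi_R^{-1}(z)\ud z=\Delta\cdot\CW_\chi(r)$ by (C). It remains to integrate first over $Z$ in \eqref{Ba}.
\end{proof}

\begin{thm}\label{local}
Let $\pi$ and $\sig$ be any irreducible unramified representations, let $b$ be any invariant form, and let $\tau$ be unramified and generic. Then
$$
\CZ_\nu(s,\phi,\varphi)=\frac{L(s+\frac12,\pi\times\tau)}{L(s+1,\tilde\sig\times\tau)\,L(2s+1,\tau,\rho_m)}\,b(v,w).
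$$
This holds as an identity of power series in $q^{-s}$, where $q$ is the order of the residue field of $F$, and hence wherever the integral converges absolutely.
\end{thm}

\begin{proof}
Insert \eqref{Da} and Lemma \ref{sym} in Proposition \ref{sep}. The factors $L_E(1,\chi_a\chi_i^{-1})$ cancel against $\Delta$, and we obtain
\begin{equation}\label{product}
\CZ(\chi)\prod_{i<a}L_E(1,\chi_a\bar\chi_i)=b(v,w)\prod_{a=1}^jC_a(\chi_a),\qquad C_a(\chi_a)=\frac{A_a\,d_{m_{a-1}}(\xi_a)}{L(1,\tilde\sig\times\chi_a)}.
\end{equation}
If $b(v,w)=0$, we are done. Otherwise, note that the left side is a symmetric power series and that each $C_a$ has constant term $1$. Setting all variables except those of one character equal to zero gives $C_a=C_1$ for every $a$.

Since $A_1=D(\xi_1,\pi)$ and $W$ has rank $m_0+1$, Proposition \ref{hecke} gives $A_1=L(\frac12,\pi\times\chi_1)/d_{m_0+1}(\xi_1)$. As $m_0\equiv m$ modulo $2$, it follows from \eqref{drec} that
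$$
C_1(\chi)=\frac{L(\frac12,\pi\times\chi)}{L(1,\tilde\sig\times\chi)\,L(1,\chi,\rho_m)}.
$$
Substitute this in \eqref{product}, use \eqref{Lrho}, and specialize the $\chi_a$ to the characters of $\tau|\det|^s$.
\end{proof}

We return to the global notation. Theorems \ref{euler} and \ref{local} together give the main theorem, with the constant $c_{\pi,\sig}=c_0\prod_{\nu\notin S}b_\nu(\varphi_\nu,w_\nu)$. Almost all factors of this product are $1$.

\begin{thm}[Main; {\cite[Theorem 4.12]{JZ14}}]\label{main}
Let $j=\ell+1$, and let $\tau$, $\sig$, $\pi$ be as in Section 2. Suppose that the period $\CP$ is nonzero on $\pi\otimes\sig$, and let $\phi_s$, $\varphi$ and $S$ be as in Section \ref{sec:euler}.
For $\Re(s)$ large, the integral $\CZ(s,\phi,\varphi)$ is eulerian and equals
$$
c_{\pi,\sig}\prod_{\nu\in S}\CZ_\nu(s,\phi,\varphi)\cdot\frac{\prod_{i=1}^rL^S(s+\frac12,\pi\times\tau_i)}{L^S(s+1,\tilde\sig\times\tau)\,L^S(2s+1,\tau,\rho_m)}.
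$$
The constant $c_{\pi,\sig}$ does not depend on $s$, and is nonzero for $S$ large. The representation $\rho_m$ is $\mathrm{Asai}\otimes\eta^m$ if $H$ is unitary, $\wedge^2$ if $H$ is odd orthogonal, and $\Sym^2$ if $H$ is even orthogonal.
\end{thm}

The factor $L^S(s+1,\tilde\sig\times\tau)$ is written $L^S(s+1,\sig\times\tau)$ in \cite{JZ14}. The contragredient matters only for unitary groups at split places, and there the explicit formulas of \cite[Section 4.5]{JZ14} have the same factor as ours.

\section{Final Remarks}

The characters $\chi_a$ are independent in \eqref{product}. The local formula therefore also holds with a separate variable $s_i$ for each $\tau_i$, as indicated at the end of \cite{JZ14}.

The equality $C_a=C_{a-1}$ can be checked without using symmetry. For $g\in R_{a-1}$, the vector $u_{a-1}$ is primitive in $\Lam_{a-1}\cap g\Lam_{a-1}$. If $\psi_R^{-1}$ is inserted in the integral $I(1,g)$ in the proof of Proposition \ref{hecke}, then
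only the term $\Fa=\CO$ survives in the integration over $y$. Thus
$$
\int_{U_a}\Phi_\xi(ng)\psi_R^{-1}(n)\ud n=\frac{\Phi_{\xi|\cdot|^{-1}}(g)}{d_2(\xi)}.
$$
For $\chi_a=\chi_{a-1}$ this gives $A_a=A_{a-1}/d_2(\xi_a)$, which by \eqref{drec} is the same equality.

\begin{thebibliography}{GPSR97}

\bibitem[AGRS10]{AGRS10}
A. Aizenbud, D. Gourevitch, S. Rallis and G. Schiffmann, \emph{Multiplicity one theorems}, Ann. of Math. (2) 172 (2010), 1407--1434.

\bibitem[CS80]{CS80}
W. Casselman and J. Shalika, \emph{The unramified principal series of $p$-adic groups II. The Whittaker function}, Compositio Math. 41 (1980), 207--231.

\bibitem[GPSR87]{GPSR87}
S. Gelbart, I. Piatetski-Shapiro and S. Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, Springer, 1987.

\bibitem[GPSR97]{GPSR97}
D. Ginzburg, I. Piatetski-Shapiro and S. Rallis, \emph{$L$ functions for the orthogonal group}, Mem. Amer. Math. Soc. 128 (1997), no. 611.

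\bibitem[GRS11]{GRS11}
D. Ginzburg, S. Rallis and D. Soudry, \emph{The descent map from automorphic representations of $\GL(n)$ to classical groups}, World Scientific, 2011.

\bibitem[GS18]{GS18}
D. Ginzburg and D. Soudry, \emph{Integrals derived from the doubling method}, arXiv:1810.08913.

\bibitem[JZ14]{JZ14}
D. Jiang and L. Zhang, \emph{A product of tensor product $L$-functions of quasi-split classical groups of Hermitian type}, Geom. Funct. Anal. 24 (2014), 552--609. Numbering as in arXiv:1212.6580.

\bibitem[KMS03]{KMS03}
S. Kato, A. Murase and T. Sugano, \emph{Whittaker--Shintani functions for orthogonal groups}, Tohoku Math. J. (2) 55 (2003), 1--64.

\bibitem[MW95]{MW95}
C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge University Press, 1995.

\bibitem[MS94]{MS94}
A. Murase and T. Sugano, \emph{Shintani function and its application to automorphic $L$-functions for classical groups I. The case of orthogonal groups}, Math. Ann. 299 (1994), 17--56.

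\bibitem[P17]{P17}
A. Pollack, \emph{Unramified Godement--Jacquet theory for the spin similitude group}, arXiv:1704.05897.

\bibitem[S74]{S74}
J. Shalika, \emph{The multiplicity one theorem for $\GL_n$}, Ann. of Math. (2) 100 (1974), 171--193.

\bibitem[Sh76]{Sh76}
T. Shintani, \emph{On an explicit formula for class-1 ``Whittaker functions'' on $\GL_n$ over $P$-adic fields}, Proc. Japan Acad. 52 (1976), 180--182.

\bibitem[So17]{So17}
D. Soudry, \emph{The unramified computation of Rankin--Selberg integrals expressed in terms of Bessel models for split orthogonal groups: Part I}, Israel J. Math. 222 (2017), 711--786.

\bibitem[So18]{So18}
D. Soudry, \emph{The unramified computation of Rankin--Selberg integrals expressed in terms of Bessel models for split orthogonal groups: Part II}, J. Number Theory 186 (2018), 62--102.

\bibitem[SZ12]{SZ12}
B. Sun and C.-B. Zhu, \emph{Multiplicity one theorems: the Archimedean case}, Ann. of Math. (2) 175 (2012), 23--44.

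\bibitem[W12]{W12}
J.-L. Waldspurger, \emph{Une variante d'un r\'esultat de Aizenbud, Gourevitch, Rallis et Schiffmann}, Ast\'erisque 346 (2012), 313--318.

\bibitem[Z22]{Z22}
L. Zhang, \emph{Note on the unramified computation of Rankin--Selberg integrals for quasi-split classical groups of Bessel model case}, RIMS K\^oky\^uroku 2230 (2022).

\end{thebibliography}

\end{document}
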